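\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Fre{\u\i}man's theorem for bisectable sets]{Polynomial bounds in Fre{\u\i}man's theorem for bisectable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper contains two results on the polynomial Fre{\u\i}man--Ruzsa conjecture in arbitrary abelian groups. The first proves the conjecture for sets in which halving behaves as it does in a convex body. The second shows that the whole conjecture amounts to finding such sets. We have not been able to find them from small doubling alone, so the general conjecture is \emph{not} proved here. For background see \cite{Cha,GR,San08,San13} and \cite{TV}.

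Throughout, $G$ is an abelian group and $K \geq 2$. We write $kA$ for the $k$-fold sumset of $A$ and $t.A$ for the dilate $\{ta : a \in A\}$. For $p \in (0,1]$, a \emph{$p$-convex body} is a compact neighborhood $Q$ of the origin in $\R^d$ with $s.Q+t.Q \subset Q$ whenever $|s|^p+|t|^p \leq 1$. A \emph{$p$-convex coset progression} of dimension $d$ is a set
\begin{equation*}
H+\phi(\Lambda \cap Q),
\end{equation*}
where $Q \subset \R^d$ is such a body, $\Lambda \subset \R^d$ is a lattice of full rank, $\phi:\Lambda \rightarrow G$ is a homomorphism and $H$ is a finite subgroup of $G$. When $p=1$ we just say \emph{convex}.

The \emph{polynomial Fre{\u\i}man--Ruzsa conjecture} asserts that every finite non-empty $A \subset G$ with $|A+A| \leq K|A|$ is covered by $K^{O(1)}$ translates of a convex coset progression of dimension $O(\log K)$ and size at most $K^{O(1)}|A|$.

For a positive integer $r$, call a finite symmetric set $A \subset G$ containing $0$ \emph{$r$-bisectable} if
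\begin{equation}\label{eqn.exist}
(r+2)A \subset A+2.(rA)
\end{equation}
and
\begin{equation}\label{eqn.unique}
x \in rA+rA \textrm{ and } 2x \in (r+4)A \textrm{ together imply } x \in rA.
\end{equation}
Informally, (\ref{eqn.exist}) says that approximate halves exist and (\ref{eqn.unique}) says that they are locally unique. One should think of $r$ as an absolute constant.

\begin{theorem}\label{thm.pfr}
Suppose that $A \subset G$ is $r$-bisectable and $|A+A| \leq K|A|$. Then $A$ is covered by $K^{O_r(1)}$ translates of a convex coset progression $P$ with
\begin{equation*}
\dim P \leq 4\log_2 K \textrm{ and } |P| \leq K^{O_r(1)}|A|.
\end{equation*}
\end{theorem}

The best earlier estimate we know for such sets is the general one of Raghavan \cite{Rag}, improving on Sanders \cite{San12,San13}, which has an extra factor of order $\log\log K$ in the dimension and in both exponents. Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2} proved the conjecture for groups of bounded exponent. Lovett and Regev \cite{LR} showed that it becomes false if convex progressions are replaced by multidimensional arithmetic progressions. Their example applies to bisectable sets too (see \S\ref{sec.equivalence}), so an argument which ends by producing an arithmetic progression, such as those of \cite{Cha} and \cite{San08}, cannot give Theorem \ref{thm.pfr}.

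Bisectability is a strong hypothesis, but it excludes none of the structures predicted by the conjecture: up to a loss of $\exp(O(d))$, every $d$-dimensional convex coset progression can be replaced by a $5$-bisectable set. This leads to our second result, a form of the conjecture which involves neither lattices, nor convex bodies, nor dimension.

\begin{theorem}\label{thm.equivalence}
The polynomial Fre{\u\i}man--Ruzsa conjecture is equivalent to the following statement. Whenever $A \subset G$ is finite and non-empty with $|A+A| \leq K|A|$, there is an abelian group $G' \supset G$ and a $5$-bisectable set $A' \subset G'$ such that
\begin{equation*}
|A'+A'| \leq K^{O(1)}|A|
\end{equation*}
and $A$ is covered by $K^{O(1)}$ translates of $A'$.
\end{theorem}

The closest precedent is due to Manners \cite{Man}, who used Milman's reverse Brunn--Minkowski inequality to show that the conjecture is unchanged if one insists that the body be an ellipsoid. We shall use the same device.

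Both theorems rest on the next result, which recovers a lattice from the set and needs no translates at all.

\begin{theorem}\label{thm.main}
Suppose that $A \subset G$ is $r$-bisectable and $|A+A| \leq K|A|$, and put $p:=\log_2(1+r^{-1})$. Then there is a $p$-convex coset progression $P$ with
\begin{equation*}
\dim P \leq 4\log_2 K \textrm{ and } A \subset P \subset (r+1)^2A.
\end{equation*}
\end{theorem}

Condition (\ref{eqn.unique}) is a relative of the `no small subgroups' hypothesis of Gleason and Yamabe, and of the trapping conditions which define the strong approximate groups of Breuillard, Green and Tao \cite{BGT}. In \cite{BGT} the trapping conditions involve a number of factors which grows with $K$. What matters here is that a \emph{bounded} number of summands suffices, however large the dimension. The proof uses no Fourier analysis.

Five sections follow. In \S\ref{sec.bodies} we collect the geometry we need. The main step is in \S\ref{sec.lifting}, where we lift $A$ to a group in which halves are unique globally rather than locally, and Theorem \ref{thm.main} is deduced in \S\ref{sec.main}. Theorems \ref{thm.pfr} and \ref{thm.equivalence} are then proved in \S\ref{sec.pfr} and \S\ref{sec.equivalence} respectively.

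\section{Bodies and lattices}\label{sec.bodies}

Two subsets of an abelian group are \emph{$M$-commensurable} if each is covered by at most $M$ translates of the other. This property passes to homomorphic images, and the constants multiply along chains. We get coverings from the usual packing argument.

\begin{lemma}\label{lem.covering}
Suppose that $Q,Q' \subset \R^d$ are $p$-convex bodies and $\Lambda$ is a lattice. Then $\Lambda \cap Q'$ is covered by at most $2^{d/p}\vol(Q+Q')/\vol(Q)$ translates of $\Lambda \cap Q$ by elements of $\Lambda$. In particular, if $Q$ is convex and $t \geq 1$ then $\Lambda \cap t.Q$ and $\Lambda \cap Q$ are $(2t+2)^d$-commensurable.
\end{lemma}
\begin{proof}
Put $R:=2^{-1/p}.Q$, so that $R \subset Q$ and $R-R \subset Q$. Let $F \subset \Lambda \cap Q'$ be maximal such that the sets $x+R$ with $x \in F$ are disjoint. They all lie in $Q+Q'$, which gives the stated bound on $|F|$. By maximality every point of $\Lambda \cap Q'$ differs from a point of $F$ by an element of $\Lambda \cap (R-R)$.
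\end{proof}

The one deep result we quote is the following theorem of Bastero, Bernu{\'e}s and Pe{\~n}a \cite{BBP}. The case $p=1$ is Milman's inequality \cite{Mil}.

\begin{proposition}\label{prop.bbp}
Suppose that $p \in (0,1]$. Then there is a constant $C_p$ such that, for every $d \geq 1$ and all $p$-convex bodies $Q,Q' \subset \R^d$, some linear map $u$ with $|\det u|=1$ has
\begin{equation*}
\vol(Q+u(Q'))^{1/d} \leq C_p\left(\vol(Q)^{1/d}+\vol(Q')^{1/d}\right).
\end{equation*}
\end{proposition}

We shall use it in the following form.

\begin{lemma}\label{lem.ellipsoid}
Suppose that $Q \subset \R^d$ is a $p$-convex body and $\Lambda$ is a lattice. Then there is an ellipsoid $\mathcal{E}$, centered at the origin, such that $\Lambda \cap Q$ and $\Lambda \cap \mathcal{E}$ are $\exp(O_p(d))$-commensurable.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop.bbp} with $Q'$ the Euclidean ball having the same volume as $Q$, and put $\mathcal{E}:=u(Q')$. Then $\vol(\mathcal{E})=\vol(Q)$ and $\vol(Q+\mathcal{E}) \leq (2C_p)^d\vol(Q)$. Now use Lemma \ref{lem.covering} in each direction.
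\end{proof}

The last lemma of this section is needed only in \S\ref{sec.equivalence}. It refines a lattice without creating short vectors, by a greedy argument of Rogers \cite{Rog}.

\begin{lemma}\label{lem.rogers}
Suppose that $Q \subset \R^d$ is a convex body and $\Lambda$ is a lattice. Then there is a lattice $\Lambda' \supset \Lambda$ with
\begin{equation*}
\Lambda' \cap Q=\Lambda \cap Q \textrm{ and } \Lambda'+2.Q=\R^d.
\end{equation*}
\end{lemma}
\begin{proof}
For any lattice $\Lambda'$, averaging shows that some translate of $2^{-1}.Q$ contains at least $2^{-d}\vol(Q)/\det\Lambda'$ lattice points. Taking differences, so does $Q$. Hence the lattices $\Lambda' \supset \Lambda$ with $\Lambda' \cap Q=\Lambda \cap Q$ contain $\Lambda$ with bounded index, and we choose one for which the index is largest.

If $x \in 2^{-1}.\Lambda' \setminus \Lambda'$ then $\Lambda' \cup (x+\Lambda')$ is a larger lattice, so $x+\Lambda'$ meets $Q$. Thus $2^{-1}.\Lambda' \subset \Lambda'+Q$. By iteration and convexity,
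\begin{equation*}
2^{-k}.\Lambda' \subset \Lambda'+Q+2^{-1}.Q+\dots+2^{1-k}.Q \subset \Lambda'+2.Q
\end{equation*}
for every $k \geq 1$. The set $\Lambda'+2.Q$ is therefore dense, and it is also closed.
\end{proof}

\section{The lifting}\label{sec.lifting}

Condition (\ref{eqn.unique}) only concerns halves already known to lie in $rA+rA$. There may well be others far away, as happens when $A$ is a short interval in a cyclic group. The aim of this section is to remove the distant halves by changing the ambient group.

\begin{proposition}\label{prop.lifting}
Suppose that $A \subset G$ is $r$-bisectable. Then there is an abelian group $U$, generated by a finite symmetric set $\wt{A}$ containing $0$, and a homomorphism $\pi:U \rightarrow G$ such that
\begin{enumerate}
\item \label{item.model} $\pi(\wt{A})=A$ and $\pi$ is injective on $(r+2)\wt{A}$;
\item \label{item.exist} $(r+2)\wt{A} \subset \wt{A}+2.(r\wt{A})$;
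\item \label{item.unique} every $w \in U$ with $2w \in (r+2)\wt{A}$ lies in $r\wt{A}$.
\end{enumerate}
\end{proposition}

The group $U$ will be a variant of the universal ambient group of $A$ (see \cite{KL} and \cite[\S5.5]{TV}), in which only certain short relations are imposed. The difficulty is that long chains of short relations might have unexpected consequences. We control them with a second group, whose elements are formal expressions `digit plus twice an element of $U$', added with carries. It comes from the following lemma, which says that the quotient by a local subgroup is a genuine group provided that sums of representatives can be reduced.

\begin{lemma}\label{lem.quotient}
Suppose that $D$, $W$ and $N$ are symmetric subsets of an abelian group, each containing $0$, with
\begin{equation*}
3D \subset W \subset D+N \textrm{ and } (N+N) \cap (W+2D) \subset N.
\end{equation*}
Then there is an abelian group $E$ and a map $\xi \mapsto [\xi]$ from $W$ to $E$ such that
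\begin{equation}\label{eqn.additive}
[\xi+\eta]=[\xi]+[\eta] \textrm{ whenever } \xi,\eta,\xi+\eta \in W,
\end{equation}
and, for $\xi \in W$ and $\alpha \in D$,
\begin{equation}\label{eqn.fibres}
[\xi]=[\alpha] \textrm{ if and only if } \xi-\alpha \in N.
\end{equation}
\end{lemma}
\begin{proof}
For $\xi \in W$ let $[\xi]$ be the non-empty set $(\xi+N) \cap D$. If $[\xi]=[\alpha]$ with $\alpha \in D$ then $\alpha \in [\xi]$, that is $\xi-\alpha \in N$. Conversely, suppose that $\xi-\alpha \in N$, and let $\beta \in D$. If one of $\xi-\beta$ and $\alpha-\beta$ lies in $N$ then the other lies in $(N+N) \cap (W+D)$, and so in $N$. This proves (\ref{eqn.fibres}). It follows that every $[\xi]$ belongs to $E:=\{[\alpha]:\alpha \in D\}$.

Next suppose that $\xi,\eta,\xi+\eta \in W$, and take $\alpha \in [\xi]$ and $\beta \in [\eta]$. We claim that
\begin{equation}\label{eqn.key}
[\xi+\eta]=[\alpha+\beta].
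\end{equation}
Indeed, $\xi+\eta-\alpha-\beta$ lies in $(N+N) \cap (W+2D)$, and hence in $N$. If $\gamma \in [\alpha+\beta]$ then
\begin{equation*}
\xi+\eta-\gamma=(\xi+\eta-\alpha-\beta)+(\alpha+\beta-\gamma) \in (N+N) \cap (W+D) \subset N.
\end{equation*}
By (\ref{eqn.fibres}), both sides of (\ref{eqn.key}) equal $[\gamma]$.

The case $\xi,\eta \in D$ of (\ref{eqn.key}) shows that $[\alpha]+[\beta]:=[\alpha+\beta]$, for $\alpha,\beta \in D$, is a well-defined operation on $E$. The general case is then (\ref{eqn.additive}). The operation is commutative, $[0]$ is an identity and $[-\alpha]$ is an inverse for $[\alpha]$. Since $3D \subset W$, (\ref{eqn.additive}) shows that both bracketings of $[\alpha]+[\beta]+[\gamma]$ equal $[\alpha+\beta+\gamma]$, so it is associative too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.lifting}]
Write $B:=(r+2)A$. Let $U$ be the abelian group with a generator $\wt{x}$ for each $x \in B$, subject to the relations
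\begin{equation}\label{eqn.rel1}
\wt{x}+\wt{y}=\wt{z} \textrm{ whenever } x,y,z \in B \textrm{ and } x+y=z,
\end{equation}
and
\begin{equation}\label{eqn.rel2}
\wt{x}=\wt{a}+2\wt{y} \textrm{ whenever } x \in B,\ a \in A,\ y \in rA \textrm{ and } x=a+2y.
\end{equation}
These relations hold in $G$, so $\wt{x} \mapsto x$ defines a homomorphism $\pi:U \rightarrow G$. Put $\wt{A}:=\{\wt{a}:a \in A\}$. By (\ref{eqn.rel1}) this set is symmetric, contains $0$, and has
\begin{equation*}
k\wt{A}=\{\wt{x}:x \in kA\} \textrm{ for } 1 \leq k \leq r+2.
\end{equation*}
Thus $\wt{A}$ generates $U$ and (\ref{item.model}) holds, while (\ref{item.exist}) follows from (\ref{eqn.exist}) and (\ref{eqn.rel2}).

To prove (\ref{item.unique}) we apply Lemma \ref{lem.quotient} in the group $G \times U$ with
\begin{equation*}
D:=A \times U,\quad W:=B \times U \textrm{ and } N:=\{(2y,-\wt{y}):y \in rA\}.
\end{equation*}
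These sets are symmetric and contain $0$, and $3D \subset W$ since $r \geq 1$. If $(x,u) \in W$ then (\ref{eqn.exist}) gives $x=a+2y$ with $a \in A$ and $y \in rA$, so
\begin{equation*}
(x,u)=(a,u+\wt{y})+(2y,-\wt{y}) \in D+N.
\end{equation*}
Lastly, suppose that $y_1,y_2 \in rA$ and that the sum of the corresponding elements of $N$ lies in $W+2D$. Then $y:=y_1+y_2$ has $2y \in (r+4)A$, so $y \in rA$ by (\ref{eqn.unique}). By (\ref{eqn.rel1}) the sum is $(2y,-\wt{y})$, which is in $N$. The hypotheses of the lemma are therefore satisfied. Let $E$ be the resulting group, and write $[x,u]$ for the image of $(x,u)$.

By (\ref{eqn.additive}) the map $\tau(u):=[0,u]$ is a homomorphism from $U$ to $E$. For $a \in A$ we have $(2a,0)-(0,\wt{a}) \in N$, so
\begin{equation*}
2[a,0]=[2a,0]=\tau(\wt{a}).
\end{equation*}
Every $x \in B$ is a sum of $r+2$ elements of $A$, and the partial sums lie in $B$. Hence (\ref{eqn.additive}) and (\ref{eqn.rel1}) give
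\begin{equation}\label{eqn.double}
2[x,0]=\tau(\wt{x}) \textrm{ for all } x \in B.
\end{equation}

We now check that $\wt{x} \mapsto [x,0]$ respects the defining relations of $U$. For (\ref{eqn.rel1}) this is (\ref{eqn.additive}). In the situation of (\ref{eqn.rel2}) we have $(x,0)-(a,\wt{y}) \in N$, so
\begin{equation*}
[x,0]=[a,\wt{y}]=[a,0]+\tau(\wt{y})=[a,0]+2[y,0]
\end{equation*}
by (\ref{eqn.fibres}), (\ref{eqn.additive}) and (\ref{eqn.double}) in turn. Consequently there is a homomorphism $\sigma:U \rightarrow E$ with $\sigma(\wt{x})=[x,0]$ for all $x \in B$. By (\ref{eqn.double}) the homomorphisms $2\sigma$ and $\tau$ agree on the generators, so they agree on the whole of $U$.

Finally, suppose that $w \in U$ has $2w=\wt{x}$ for some $x \in B$. Then
\begin{equation*}
[x,0]=\sigma(2w)=\tau(w)=[0,w],
\end{equation*}
and (\ref{eqn.fibres}) gives $(x,-w) \in N$. This means that $w=\wt{y}$ for some $y \in rA$, as required.
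\end{proof}

\section{The proof of Theorem \ref{thm.main}}\label{sec.main}

Take $U$, $\wt{A}$ and $\pi$ from Proposition \ref{prop.lifting}. For $w \in U$ let $\|w\|$ be the least $k \geq 0$ such that $w$ is a sum of $k$ elements of $\wt{A}$, and put
\begin{equation*}
\theta:=\frac{r}{r+1}=2^{-p}.
\end{equation*}
Now that all halves are under control, the information we have at one scale spreads to every larger scale.

\begin{lemma}[Contraction lemma]\label{lem.contraction}
Suppose that $w \in U$. Then $\|w\| \leq \theta\|2w\|+r$.
\end{lemma}
\begin{proof}
We use induction on $m:=\|2w\|$. If $m \leq r+2$ then $\|w\| \leq r$ by part (\ref{item.unique}) of Proposition \ref{prop.lifting}. Otherwise write $2w=x+v$ with $x \in (r+2)\wt{A}$ and $\|v\| \leq m-r-2$. By part (\ref{item.exist}) we have $x=a+2y$ with $a \in \wt{A}$ and $y \in r\wt{A}$. Then $2(w-y)=a+v$ has norm at most $m-r-1$, so the inductive hypothesis gives
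\begin{equation*}
\|w\| \leq \|y\|+\|w-y\| \leq r+\theta(m-r-1)+r=\theta m+r. \qedhere
\end{equation*}
\end{proof}

To get the theorem we apply this inequality along binary expansions.

\begin{proof}[Proof of Theorem \ref{thm.main}]
The group $U$ is finitely generated, so we may identify it with $T \times \Z^d$ for some finite group $T$. Let $q:U \rightarrow \Z^d$ be the projection and put $S:=q(\wt{A})$.

First we bound $d$. Part (\ref{item.exist}) of Proposition \ref{prop.lifting} shows that the image of $S$ in $(\Z/2\Z)^d$ is closed under addition. It also generates, so $S$ meets every coset of $2.\Z^d$, and hence
\begin{equation*}
|3S| \geq |S+2.S| \geq 2^d|S|.
\end{equation*}
Some fiber of $q$ meets $\wt{A}$ in a set $F$ of size at least $|\wt{A}|/|S|$, so
\begin{equation*}
|4\wt{A}| \geq |3\wt{A}+F| \geq |3S||F| \geq 2^d|\wt{A}|.
\end{equation*}
On the other hand $|\wt{A}+\wt{A}| \leq K|\wt{A}|$ by part (\ref{item.model}), so $|4\wt{A}| \leq K^4|\wt{A}|$ by Pl{\"u}nnecke's inequality (see \cite[Chapter 6]{TV}). It follows that $d \leq 4\log_2K$.

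Now define
\begin{equation*}
Q:=\left\{\sum_{s \in S}t_ss : t \in \R^S \textrm{ and } \sum_{s \in S}|t_s|^p \leq 1\right\}.
\end{equation*}
This is a $p$-convex body containing $S$, because $S$ spans $\R^d$ and $t \mapsto |t|^p$ is subadditive. We claim that
\begin{equation}\label{eqn.sandwich}
\wt{A} \subset T \times (\Z^d \cap Q) \subset (r+1)^2\wt{A}.
\end{equation}
Applying $\pi$ to (\ref{eqn.sandwich}) gives the theorem, with $P:=\pi(T)+\pi(\Z^d \cap Q)$.

The first inclusion is clear. For the second, suppose that $q(w) \in Q$. Since $\wt{A}$ is symmetric we may write $q(w)$ as a finite sum $\sum_it_iq(a_i)$ with $a_i \in \wt{A}$, $t_i \in (0,1]$ and $\sum_it_i^p \leq 1$. Choose binary expansions $t_i=\sum_{j \geq 1}\epsilon_{ij}2^{-j}$ with $\epsilon_{ij} \in \{0,1\}$, and put
\begin{equation*}
x_j:=\sum_i\epsilon_{ij}a_i,\quad w_0:=w \textrm{ and } w_j:=2w_{j-1}-x_j \textrm{ for } j \geq 1.
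\end{equation*}
Then
\begin{equation*}
q(w_j)=\sum_i\Big(\sum_{l>j}\epsilon_{il}2^{j-l}\Big)q(a_i),
\end{equation*}
and all the coefficients here lie in $[0,1]$. Thus $q(w_j)$ takes only finitely many values in $\Z^d$, and since $T$ is finite the sequence $\|w_j\|$ is bounded. By Lemma \ref{lem.contraction},
\begin{equation*}
\|w_{j-1}\| \leq \theta\|w_j\|+\theta\|x_j\|+r.
\end{equation*}
We iterate this, and use the fact that $\theta^j\|w_j\| \rightarrow 0$, to get
\begin{equation*}
\|w\| \leq \sum_{j \geq 1}\theta^j\|x_j\|+\frac{r}{1-\theta} \leq \sum_i\sum_{j \geq 1}\epsilon_{ij}\theta^j+r(r+1).
\end{equation*}
If $j$ is the first index with $\epsilon_{ij}=1$ then $2^{-j} \leq t_i$, so $\theta^j \leq t_i^p$. The inner sum is therefore at most $t_i^p/(1-\theta)=(r+1)t_i^p$. Summing over $i$ gives $\|w\| \leq (r+1)+r(r+1)=(r+1)^2$, which proves (\ref{eqn.sandwich}).
\end{proof}

\section{Polynomial bounds: the proof of Theorem \ref{thm.pfr}}\label{sec.pfr}

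It remains to exchange the $p$-convex body for a convex one. Taking the convex hull would be too expensive, since for the unit ball of $\ell_p^d$ with $p<1$ this multiplies the volume by $d^{\Omega_p(d)}$. We use an ellipsoid instead.

\begin{proof}[Proof of Theorem \ref{thm.pfr}]
Let $P_0=H+\phi(\Lambda \cap Q)$ be the progression given by Theorem \ref{thm.main}, of dimension $d \leq 4\log_2K$. By Pl{\"u}nnecke's inequality,
\begin{equation*}
|P_0| \leq |(r+1)^2A| \leq K^{(r+1)^2}|A|.
\end{equation*}
Let $\mathcal{E}$ be the ellipsoid given by Lemma \ref{lem.ellipsoid}, and put $P:=H+\phi(\Lambda \cap \mathcal{E})$. Since $p$ depends only on $r$, the sets $P$ and $P_0$ are $K^{O_r(1)}$-commensurable. One of the two coverings bounds $|P|$. The other covers $P_0$, and hence $A$, by translates of $P$.
\end{proof}

\section{Reformulating the conjecture: the proof of Theorem \ref{thm.equivalence}}\label{sec.equivalence}

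We need a converse to Theorem \ref{thm.pfr}, and a way of returning from $G'$ to $G$.

A convex coset progression can fail to be bisectable for two reasons. Its lattice may be too coarse for (\ref{eqn.exist}), or $\phi$ may send short vectors into $H$ and so spoil (\ref{eqn.unique}). We correct the first fault with Lemma \ref{lem.rogers} and the second by cutting the body down to a Voronoi cell.

\begin{proposition}\label{prop.converse}
Suppose that $P \subset G$ is a convex coset progression of dimension $d$. Then there is an abelian group $G' \supset G$ and a $5$-bisectable set $A' \subset G'$ which is $\exp(O(d))$-commensurable with $P$ and has $|A'+A'| \leq 6^d|A'|$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.ellipsoid} we may assume that $P=H+\phi(\Lambda \cap \mathcal{E})$, where $\mathcal{E}$ is the unit ball of a Euclidean norm $|\cdot|$. Put $\Gamma:=\phi^{-1}(H)$ and
\begin{equation*}
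V:=\{v \in \mathcal{E}:|v| \leq |v-\gamma| \textrm{ for all } \gamma \in \Gamma\}.
\end{equation*}
Since $\Gamma$ is a discrete subgroup, $V$ is a convex body, and $V \cap \Gamma=\{0\}$. If $x \in \Lambda \cap \mathcal{E}$ then a shortest element of $x+\Gamma$ lies in $\Lambda \cap V$. Hence
\begin{equation*}
P=H+\phi(\Lambda \cap V).
\end{equation*}
Let $Q:=\frac{1}{29}.V$. Lemma \ref{lem.rogers}, applied to $\frac{1}{40}.Q$, gives a lattice $\Lambda' \supset \Lambda$ with
\begin{equation}\label{eqn.fine}
\Lambda' \cap \tfrac{1}{40}.Q=\Lambda \cap \tfrac{1}{40}.Q \textrm{ and } \Lambda'+\tfrac{1}{20}.Q=\R^d.
\end{equation}
Let $G'$ be the quotient of $G \times \Lambda'$ by $\{(\phi(x),-x):x \in \Lambda\}$. The natural map from $G$ to $G'$ is injective, and we treat it as an inclusion. The natural map from $\Lambda'$ to $G'$ extends $\phi$, and we give it the same name. It sends no point of $\Lambda' \setminus \Lambda$ into $G$, so we still have $\phi^{-1}(H)=\Gamma$. Define
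\begin{equation*}
S:=\Lambda' \cap Q \textrm{ and } A':=H+\phi(S).
\end{equation*}

By Lemma \ref{lem.covering} and the first part of (\ref{eqn.fine}), both $S$ and $\Lambda \cap V$ are $\exp(O(d))$-commensurable with $\Lambda \cap \frac{1}{40}.Q$. Thus $A'$ and $P$ are $\exp(O(d))$-commensurable. The same lemma covers $S+S$ by $6^d$ translates of $S$, which gives the bound on $|A'+A'|$.

To prove bisectability we first show that
\begin{equation}\label{eqn.chain}
\Lambda' \cap \tfrac{9}{2}.Q \subset 5S.
\end{equation}
Given $x$ in the left-hand side, put $x_0:=0$ and $x_5:=x$. For $1 \leq i \leq 4$ use (\ref{eqn.fine}) to choose $x_i \in \Lambda'$ with $x_i-ix/5 \in \frac{1}{20}.Q$. Since $\frac{9}{10}+\frac{1}{20}+\frac{1}{20}=1$, each of the five differences $x_i-x_{i-1}$ lies in $S$, and (\ref{eqn.chain}) follows.

Now suppose that $x \in 7S$, and choose $y \in \Lambda'$ with $y-x/2 \in \frac{1}{20}.Q$. Then $x-2y \in S$, and $y \in 5S$ by (\ref{eqn.chain}). Therefore $7A' \subset A'+2.(5A')$, which is (\ref{eqn.exist}) with $r=5$.

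Finally, suppose that $g \in 10A'$ and $2g \in 9A'$. Then $g \in H+\phi(x)$ and $2g \in H+\phi(z)$ for some $x \in 10S$ and $z \in 9S$. It follows that
\begin{equation*}
2x-z \in \Gamma \cap 29.Q=\Gamma \cap V=\{0\}.
\end{equation*}
Hence $x=z/2 \in \Lambda' \cap \frac{9}{2}.Q$, and $g \in 5A'$ by (\ref{eqn.chain}). This is (\ref{eqn.unique}) with $r=5$.
\end{proof}

The example of Lovett and Regev \cite{LR} is the set of points of a lattice $\Lambda$ in a Euclidean ball. Taking $G=\Lambda$ above gives $G'=\Lambda'$, so their example is $\exp(O(d))$-commensurable with a $5$-bisectable subset of $\R^d$. This is why arithmetic progressions cannot be used in Theorem \ref{thm.pfr}.

\begin{lemma}\label{lem.restriction}
Suppose that $G$ is a subgroup of $G'$, and that $A \subset G$ is covered by $M$ translates of a $d$-dimensional convex coset progression $P' \subset G'$. Then $A$ is covered by $M$ translates of a convex coset progression in $G$ of dimension at most $d$ and size at most $6^d|P'|$.
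\end{lemma}
\begin{proof}
Write $P'=H+\phi(\Lambda \cap Q)$ and put $\Lambda_0:=\phi^{-1}(G+H)$. The group $\Lambda_0$ is free abelian and $G$ maps onto $(G+H)/H$, so there is a homomorphism $\phi_0:\Lambda_0 \rightarrow G$ which agrees with $\phi$ modulo $H$. Then
\begin{equation*}
P:=G \cap (H+\phi(\Lambda \cap 2.Q))=(G \cap H)+\phi_0(\Lambda_0 \cap 2.Q).
\end{equation*}
Restricting $2.Q$ to the real span of $\Lambda_0$, we see that $P$ is a convex coset progression in $G$ of dimension at most $d$. Lemma \ref{lem.covering} gives $|P| \leq 6^d|P'|$. Two elements of $A$ lying in the same translate of $P'$ differ by an element of $P$, which gives the covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.equivalence}]
Let $A \subset G$ have $|A+A| \leq K|A|$. If the conjecture holds then $K^{O(1)}$ translates of some convex coset progression $P$ cover $A$, where $\dim P=O(\log K)$ and $|P| \leq K^{O(1)}|A|$. Proposition \ref{prop.converse} applied to $P$ produces a set $A'$ with the required properties.

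In the other direction, suppose that such a set $A' \subset G'$ is given. The covering of $A$ shows that $|A| \leq K^{O(1)}|A'|$, so $|A'+A'| \leq K^{O(1)}|A'|$. By Theorem \ref{thm.pfr} with $r=5$, the set $A'$ is covered by $K^{O(1)}$ translates of a convex coset progression in $G'$ of dimension $O(\log K)$ and size at most $K^{O(1)}|A'| \leq K^{O(1)}|A|$. The same is then true of $A$, and Lemma \ref{lem.restriction} replaces this progression by one in $G$.
\end{proof}

\end{document}
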